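\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CF}{\mathcal{CF}^{\textup{sa}}}
\newcommand{\UF}{\mathcal{U}_{\mathcal{F}}}
\newcommand{\FL}{\mathcal{FL}^2(E,\omega)}

\title{On the Spectral Flow Formula for Hamiltonian ODEs in Hilbert Spaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext[1]{{\bf 2020 Mathematics Subject Classification: Primary 58J30; Secondary 53D12, 34G10, 47A53}}

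\begin{abstract}
\noindent
We give a short proof of Waterstraat's theorem that the spectral flow of a path of linear Hamiltonian systems on the real line, with values in a symplectic Hilbert space, is the Maslov index of their unstable and stable spaces. Both integers are winding numbers of paths of unitary operators. We observe that the two paths are given by one formula, which contains an auxiliary bounded operator. The identity yields the Cayley transform, an average over the unit interval yields the Souriau operator, and linear interpolation between these choices proves the theorem. Degenerate endpoints need no separate treatment. The Lagrangian property and the continuity of the stable and unstable spaces come out of the same computation.
\end{abstract}

\section{Introduction}
Let $J$ be a bounded operator on a real separable Hilbert space $E$ with $J^T=-J$ and $J^2=-I_E$, so that $\omega(x,y)=\langle Jx,y\rangle$ is a symplectic form. Put $I=[0,1]$. A norm-continuous map $S$ from $I\times\R$ to the bounded selfadjoint operators on $E$ defines the Hamiltonian systems
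\begin{equation}\label{Ham}
Ju'(t)+S_\lambda(t)u(t)=0,\qquad t\in\R.
\end{equation}
Their homoclinic solutions can be detected in two ways. One is to look for kernels of the operators
\[
\A_\lambda:H^1(\R,E)\subset L^2(\R,E)\rightarrow L^2(\R,E),\qquad \A_\lambda u=Ju'+S_\lambda u.
\]
The other is to intersect the unstable and stable spaces
\begin{align*}
E^u_\lambda(0)&=\{u(0):\,u\text{ solves \eqref{Ham} and }u(t)\rightarrow0\text{ as }t\rightarrow-\infty\},\\
E^s_\lambda(0)&=\{u(0):\,u\text{ solves \eqref{Ham} and }u(t)\rightarrow0\text{ as }t\rightarrow+\infty\}.
\end{align*}
As $\lambda$ runs through $I$, the first method leads to the spectral flow $\sfl(\A)$, and the second to a Maslov index in the space $\FL$ of Fredholm pairs of Lagrangian subspaces. Waterstraat \cite{W18} compared these integers for families $S_\lambda(t)=B_\lambda+K_\lambda(t)$ with the following properties.
\begin{enumerate}
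\item[(A1)] Each $K_\lambda(t)$ is compact, and as $t\rightarrow\pm\infty$ it converges in norm to an operator $K_\lambda(\pm\infty)$, uniformly in $\lambda$.
\item[(A2)] With $S_\lambda(\pm\infty)=B_\lambda+K_\lambda(\pm\infty)$, the spectra of $JB_\lambda$ and $JS_\lambda(\pm\infty)$ do not meet $i\R$.
\end{enumerate}
Our purpose is to give a short proof of his main theorem.

\begin{theoremA}
Under (A1) and (A2), $\A$ is a path of selfadjoint Fredholm operators, $(E^u_\cdot(0),E^s_\cdot(0))$ is a path in $\FL$, and
\[
\sfl(\A)=\mu_{Mas}(E^u_\cdot(0),E^s_\cdot(0)).
\]
\end{theoremA}
\noindent
Nothing is assumed about the kernels of $\A_0$ and $\A_1$. In fact, (A1) and (A2) are only used to show that the $\A_\lambda$ are Fredholm and that $S_\lambda$ is continuous in the supremum norm (see Theorem \ref{general}).

For $E=\R^{2n}$, formulas of this kind were found by Chen and Hu \cite{CH}, Pejsachowicz \cite{Pe} and Waterstraat \cite{W15}. Hu and Portaluri \cite{HP} reduced the problem to the theorem of Cappell, Lee and Miller \cite{CLM} on a compact interval, for which \cite{IJW} gives an elementary proof. The argument in \cite{W18} follows this reduction. It extends the theorem of Cappell, Lee and Miller to Hilbert spaces by using the fundamental group of $\FL$, passes from an interval to the line by a $K$-theoretic index bundle, and treats degenerate endpoints by a perturbation. The properties of the stable and unstable spaces are taken from Abbondandolo and Majer \cite{AM}.

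Another route is to cut the line at $t=0$ and to apply the general spectral flow formulas for selfadjoint extensions of Boo{\ss}-Bavnbek and Furutani \cite{BF} and Boo{\ss}-Bavnbek and Zhu \cite{BZ}. Their proofs add the spectral parameter as a second variable, show that the Cauchy data spaces are continuous in both variables, and compare crossing forms in the new direction. A recent formula of Hu, Portaluri and Wu \cite{HPW} allows varying domains and needs no hyperbolicity, but it concerns finite dimensional boundary spaces.

We use none of these results, and instead compare the two definitions directly. The spectral flow is the winding number $w$ of the Cayley transform, and the Maslov index is the winding number of the Souriau operator. For a selfadjoint operator $T$ on a complex Hilbert space $H$ and a bounded operator $C$ from $H$ to another complex Hilbert space $F$, consider
\begin{equation}\label{U}
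U(T,C)=I_F-2i\,C\,(T+iC^\ast C)^{-1}C^\ast.
\end{equation}
For $C=I_H$ this is the Cayley transform of $T$. Our second theorem says that other choices of $C$ serve equally well.

\begin{theoremB}
Let $T$ be a path of selfadjoint Fredholm operators on $H$, and let $C:I\rightarrow\mathcal{L}(H,F)$ be norm-continuous with $C_\lambda$ injective on $\ker T_\lambda$ for every $\lambda$. Then $\{U(T_\lambda,C_\lambda)\}_{\lambda\in I}$ is a path of unitary operators whose winding number is defined, and
\[
\sfl(T)=w(U(T_\cdot,C_\cdot)).
\]
\end{theoremB}
\noindent
The proof is to join $C_\lambda$ to the identity by a straight line. To deduce Theorem A we take
\begin{equation}\label{C}
C_\lambda u=\sqrt2\int_0^1\Psi_\lambda(t)^{-1}u(t)\,dt,
\end{equation}
where $\Psi_\lambda$ is the fundamental solution of \eqref{Ham}. A computation with piecewise affine functions shows that $U(\A_\lambda,C_\lambda)$ is then the Souriau operator of the pair $(E^u_\lambda(0),E^s_\lambda(0))$, written in fixed coordinates.

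The expression \eqref{U} and its unitarity are classical. It is a value of Liv\v{s}ic's characteristic function \cite{Li}, known in scattering theory as the Mahaux--Weidenm\"uller formula (see \cite{CZ}). Pushnitski \cite{Pu} counted eigenvalues by the spectral flow of unitaries of a similar form, and Ivanov \cite{Iv} compared Cayley transforms of selfadjoint extensions with those of their boundary conditions. The substitution $u=\Psi_\lambda v$ is also used in \cite{W18}. Our contribution is the choice \eqref{C}, the resulting identity with the Souriau operator, and the proof obtained by deforming $C$.

Section 2 fixes the definitions, with the sign and endpoint conventions of \cite{W18}. Theorem B is proved in Section 3 and Theorem A in Section 4. Beyond textbook analysis, we only take for granted the standard facts, recalled in Section 2, that make these definitions meaningful. We write $\mathcal{L}(H,F)$ for the bounded operators, $P_L$ for the orthogonal projection onto a closed subspace $L$, and $E^\C=E+iE$ for the complexification of $E$. Real operators and their complexifications are denoted by the same symbol.

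\section{Preliminaries: Winding Number, Maslov Index and Spectral Flow}

\subsection{The Winding Number}
For a complex Hilbert space $F$, let $\UF(F)$ be the set of unitary operators $U$ such that $U+I_F$ is Fredholm, with the norm topology. Call $\varepsilon\in(0,\pi)$ a \textit{window} for $U$ if $e^{i(\pi\pm\varepsilon)}\notin\sigma(U)$ and the spectral projection of $U$ for the arc $\{e^{i(\pi+\theta)}:|\theta|\leq\varepsilon\}$ has finite rank. For $U\in\UF(F)$, the point $-1$ is regular or an isolated eigenvalue of finite multiplicity, so every small $\varepsilon$ is a window. A window for $U$ is also one for all nearby unitaries, and the rank does not change. Set
\[
k(U,\varepsilon)=\sum_{0\leq\theta\leq\varepsilon}\dim\ker\big(U-e^{i(\pi+\theta)}I_F\big).
\]
Given a path $U:I\rightarrow\UF(F)$, choose $0=\lambda_0<\dots<\lambda_m=1$ and numbers $\varepsilon_j$ that are windows for $U_\lambda$ whenever $\lambda\in[\lambda_{j-1},\lambda_j]$. The \textit{winding number}
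\begin{equation}\label{w}
w(U)=\sum_{j=1}^m\big(k(U_{\lambda_j},\varepsilon_j)-k(U_{\lambda_{j-1}},\varepsilon_j)\big)
\end{equation}
is independent of these choices (see \cite{Ph} and \cite[Prop. 2.3]{Fu}). Clearly, it is unchanged if the path is conjugated by a fixed unitary or if an identity operator is added as a direct summand. We need homotopy invariance in the following well-known form, and include its proof.

\begin{lemma}\label{homotopy}
Let $U:I\times I\rightarrow\UF(F)$ be continuous. If $\dim\ker(U(s,\lambda)+I_F)$ is independent of $s$ for $\lambda=0$ and for $\lambda=1$, then $w(U(0,\cdot))=w(U(1,\cdot))$.
\end{lemma}

\begin{proof}
Cut $I\times I$ by a grid so fine that on each closed cell one number $\varepsilon$ is a window at all points. The winding number along an edge of the cell is the difference of the values of $k(\cdot,\varepsilon)$ at its ends, so the sum around the cell vanishes. Adding over all cells gives
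\[
w(U(0,\cdot))-w(U(1,\cdot))=w(U(\cdot,0))-w(U(\cdot,1)).
\]
It remains to show that $w(V)=0$ if $\dim\ker(V_s+I_F)=n$ for all $s$. Given $s_0$, choose $\varepsilon$ so small that the arc contains no point of $\sigma(V_{s_0})$ other than $-1$. For $s$ near $s_0$ the spectral projection of $V_s$ for this arc has rank $n$. Its range is therefore $\ker(V_s+I_F)$, and $k(V_s,\varepsilon)=n$. So all terms in \eqref{w} vanish for a suitable fine partition.
\end{proof}

\subsection{The Maslov Index}
We follow \cite{Fu} and \cite[\S2.1, App. A]{W18}. A subspace $L\subset E$ is \textit{Lagrangian} if $L^\perp=JL$. It is then closed, and the reflection $R_L=2P_L-I_E$ anticommutes with $J$. Two closed subspaces form a \textit{Fredholm pair} if their intersection has finite dimension and their sum has finite codimension. Paths of subspaces are required to have norm-continuous orthogonal projections.

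Make $E$ a complex Hilbert space by letting $i$ act as $J$. For Lagrangian subspaces $L$ and $W$, the \textit{Souriau operator} $-R_LR_W$ is unitary, and it lies in $\UF$ if $(L,W)$ is a Fredholm pair. The Maslov index of a path $L$ relative to $W$ is $w(-R_{L_\cdot}R_W)$. For a path $(\Lambda_0,\Lambda_1)$ in $\FL$, this construction is applied to $E\times E$ with the complex structure $(a,b)\mapsto(Ja,-Jb)$ and the diagonal $\Delta$:
\[
\mu_{Mas}(\Lambda_0,\Lambda_1)=w\big(-R_{\Lambda_0(\cdot)\times\Lambda_1(\cdot)}R_\Delta\big).
\]
We rewrite this definition in the coordinates
\[
\Theta:E\times E\rightarrow E^\C,\qquad\Theta(a,b)=\frac{a+b}{\sqrt2}+i\,\frac{J(b-a)}{\sqrt2}.
\]
The map $\Theta$ is a real-linear isometric bijection, and
\[
\Theta(Ja,-Jb)=i\,\Theta(a,b),\qquad\Theta(b,a)=\overline{\Theta(a,b)}.
\]
So $\Theta$ is unitary and turns $R_\Delta$ into complex conjugation. For real subspaces $N\subset E^\C$, let $N^\perp$ and $R_N$ refer to the real scalar product $\operatorname{Re}\langle\cdot,\cdot\rangle$. Then two subspaces $\Lambda_0,\Lambda_1\subset E$ are both Lagrangian if and only if $N=\Theta(\Lambda_0\times\Lambda_1)$ satisfies $N^\perp=iN$. Moreover, for a path in $\FL$,
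\begin{equation}\label{Maslov}
\mu_{Mas}(\Lambda_0,\Lambda_1)=w\big(z\mapsto-R_{N_\cdot}\overline{z}\,\big),\qquad N_\lambda=\Theta(\Lambda_0(\lambda)\times\Lambda_1(\lambda)).
\end{equation}

\subsection{The Spectral Flow}
Let $\CF(H)$ be the set of possibly unbounded selfadjoint Fredholm operators on a complex Hilbert space $H$. We give it the gap topology, which is the topology of norm convergence of $(T+i)^{-1}$ (see \cite{BLP}). For a path $T$ in $\CF(H)$, choose a partition of $I$ and $\delta_j>0$ such that, for $\lambda\in[\lambda_{j-1},\lambda_j]$, we have $\pm\delta_j\notin\sigma(T_\lambda)$ and the spectral projection $\chi_{[-\delta_j,\delta_j]}(T_\lambda)$ has finite rank. The \textit{spectral flow} is
\[
\sfl(T)=\sum_{j=1}^m\big(\rank\chi_{[0,\delta_j]}(T_{\lambda_j})-\rank\chi_{[0,\delta_j]}(T_{\lambda_{j-1}})\big).
\]
The same formula is used in real Hilbert spaces, and complexification does not change its value. Since $(x-i)/(x+i)=e^{i(\pi+2\arctan x)}$ for real $x$, this sum agrees term by term with \eqref{w} for the Cayley transform and $\varepsilon_j=2\arctan\delta_j$. Thus, as in \cite{BLP},
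\begin{equation}\label{Cayley}
\sfl(T)=w(\kappa(T_\cdot)),\qquad\kappa(T_\lambda)=(T_\lambda-i)(T_\lambda+i)^{-1}=I_H-2i(T_\lambda+i)^{-1}.
\end{equation}

\section{Theorem B}

\subsection{Setting}
Let $H$ and $F$ be complex Hilbert spaces. We call $(T,C)\in\CF(H)\times\mathcal{L}(H,F)$ a \textit{regular pair} if $C$ is injective on $\ker T$, and we set
\[
G(T,C)=\{(u,y)\in\mathcal{D}(T)\times F:\,Tu=C^\ast y\}.
\]

\begin{lemma}\label{unitary}
Let $(T,C)$ be a regular pair. Then $U=U(T,C)$ in \eqref{U} is a well-defined bounded operator with the following properties.
\begin{enumerate}
\item[(i)] Every element of $F$ has the form $y+iCu$ with $(u,y)\in G(T,C)$, and
\begin{equation}\label{action}
U(y+iCu)=y-iCu\qquad\text{for all }(u,y)\in G(T,C).
\end{equation}
\item[(ii)] $U\in\UF(F)$ and $\dim\ker(U+I_F)=\dim\ker T$.
\item[(iii)] $U$ depends continuously on the regular pair $(T,C)$.
\end{enumerate}
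\end{lemma}

\begin{proof}
Suppose that $(T\pm iC^\ast C)u_n\rightarrow0$ for unit vectors $u_n\in\mathcal{D}(T)$. Taking the imaginary part of the scalar product with $u_n$ gives $Cu_n\rightarrow0$, and hence $Tu_n\rightarrow0$. As $T$ is Fredholm, a subsequence converges to a unit vector in $\ker T\cap\ker C$, which is impossible. So the two closed operators $T\pm iC^\ast C$ are bounded below. Being adjoint to each other, they have bounded inverses.

(i) Given $x\in F$, put $u=(T\pm iC^\ast C)^{-1}C^\ast x$ and $y=x\mp iCu$. Then $Tu=C^\ast y$. Thus, for either sign, $x$ can be written as $y\pm iCu$ with $(u,y)\in G(T,C)$. For any $(u,y)\in G(T,C)$ we have $(T+iC^\ast C)u=C^\ast(y+iCu)$, and inserting this into \eqref{U} gives \eqref{action}.

(ii) For $(u,y)\in G(T,C)$ the number $\langle y,Cu\rangle=\langle Tu,u\rangle$ is real, so $\|y+iCu\|=\|y-iCu\|$. Hence $U$ is an isometry, and it is onto because the vectors $y-iCu$ fill $F$. Moreover, $(U+I_F)(y+iCu)=2y$. Since $\im T=(\ker T)^\perp$, this shows
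\[
\ker(U+I_F)=C(\ker T),\qquad\im(U+I_F)=\{y:\,C^\ast y\in\im T\}=C(\ker T)^\perp.
\]
The claim follows, as $C$ is injective on the finite dimensional space $\ker T$.

(iii) We have $T+iC^\ast C=M(T+i)$, where $M=I_H+i(C^\ast C-I_H)(T+i)^{-1}$ is bounded, bijective and continuous in $(T,C)$. So $(T+iC^\ast C)^{-1}=(T+i)^{-1}M^{-1}$ is continuous as well.
\end{proof}

\subsection{Proof of Theorem B}
By Lemma \ref{unitary}, $\{U(T_\lambda,C_\lambda)\}_{\lambda\in I}$ is a path in $\UF(F)$. For $s\in I$ define
\[
C_{s,\lambda}:H\rightarrow H\oplus F,\qquad C_{s,\lambda}u=\big((1-s)u,\,sC_\lambda u\big).
\]
All pairs $(T_\lambda,C_{s,\lambda})$ are regular. Hence $U(T_\lambda,C_{s,\lambda})$ is a continuous family in $\UF(H\oplus F)$, and the multiplicity of its eigenvalue $-1$ is $\dim\ker T_\lambda$ for every $s$. By \eqref{U},
\[
U(T_\lambda,C_{0,\lambda})=\kappa(T_\lambda)\oplus I_F,\qquad U(T_\lambda,C_{1,\lambda})=I_H\oplus U(T_\lambda,C_\lambda).
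\]
Now \eqref{Cayley} and Lemma \ref{homotopy} give $\sfl(T)=w(\kappa(T_\cdot))=w(U(T_\cdot,C_\cdot))$.\qed

\section{Theorem A}

\subsection{Setting and Statement}
We return to the systems \eqref{Ham} and isolate the two properties that the proof needs.
\begin{enumerate}
\item[(H1)] Each $S_\lambda$ is bounded on $\R$, and $\lambda\mapsto S_\lambda$ is continuous in the supremum norm.
\item[(H2)] Each $\A_\lambda$ is Fredholm.
\end{enumerate}
The Fourier transform turns $J\frac{d}{dt}$ into multiplication by the selfadjoint operators $i\xi J$, so $J\frac{d}{dt}$ is selfadjoint on the domain $H^1$. Under (H1), each $\A_\lambda$ is therefore selfadjoint, and
\[
\|(\A_\lambda+i)^{-1}-(\A_{\lambda'}+i)^{-1}\|\leq\sup_{t\in\R}\|S_\lambda(t)-S_{\lambda'}(t)\|.
\]
If (H2) holds too, then $\A$ is a path in $\CF(L^2(\R,E^\C))$.

The Fredholm property in the next lemma is due to Abbondandolo and Majer \cite{AM}. We verify it by the usual parametrix construction.

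\begin{lemma}\label{Fredholm}
(A1) and (A2) imply (H1) and (H2).
\end{lemma}

\begin{proof}
By (A1), $S$ extends continuously to the compact space $I\times[-\infty,+\infty]$, which gives (H1).

Fix $\lambda$ and drop it from the notation. The Fourier transform turns $J\frac{d}{dt}+S(\pm\infty)$ into multiplication by $J(i\xi-JS(\pm\infty))$. By (A2), this is invertible for all $\xi\in\R$, with an inverse of norm $O((1+|\xi|)^{-1})$. So $J\frac{d}{dt}+S(\pm\infty)$ has a bounded inverse $Q_\pm:L^2\rightarrow H^1$. Choose a smooth function $\varphi_+$ that equals $0$ near $-\infty$ and $1$ near $+\infty$, and varies so slowly that $\sup|\varphi_+'|\cdot\|Q_+-Q_-\|<1$. Put $\varphi_-=1-\varphi_+$ and $k_\pm(t)=\varphi_\pm(t)(S(t)-S(\pm\infty))$. Then
\[
\A(\varphi_+Q_++\varphi_-Q_-)=\big(I_{L^2}+\varphi_+'J(Q_+-Q_-)\big)+k_+Q_++k_-Q_-,
\]
and the operator in the large bracket is invertible. By (A1), the continuous functions $k_\pm$ take compact values and vanish at both ends of $\R$. They are thus uniform limits of step functions with bounded support and values of finite rank. Multiplication by such a step function is compact from $H^1$ to $L^2$ by Rellich's theorem, so $k_\pm Q_\pm$ are compact. Consequently $\im\A$ has finite codimension. As $\A$ is selfadjoint, it is Fredholm.
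\end{proof}
\noindent
Theorem A is therefore a special case of the following statement.

\begin{theorem}\label{general}
If (H1) and (H2) hold, then $(E^u_\cdot(0),E^s_\cdot(0))$ is a path in $\FL$ and
\[
\sfl(\A)=\mu_{Mas}(E^u_\cdot(0),E^s_\cdot(0)).
\]
\end{theorem}

\subsection{Proof of Theorem A}
We prove Theorem \ref{general}. Let $\Psi_\lambda(t)$ be the invertible operators on $E$ defined by
\[
J\Psi_\lambda'(t)+S_\lambda(t)\Psi_\lambda(t)=0,\qquad\Psi_\lambda(0)=I_E.
\]
By Gronwall's inequality they are norm-continuous in $(\lambda,t)$. Hence \eqref{C} defines a norm-continuous path of bounded operators $C_\lambda:L^2(\R,E)\rightarrow E$. Differentiating in $t$ shows that
\begin{equation}\label{symplectic}
\Psi_\lambda(t)^TJ\Psi_\lambda(t)=J.
\end{equation}
In the first two steps $\lambda$ is fixed and omitted.

\subsubsection*{Step 1: Solving $\A u=C^\ast y$}
Consider the subspaces
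\[
L^u=\{a\in E:\,\Psi(\cdot)a\in L^2((-\infty,0],E)\},\qquad L^s=\{b\in E:\,\Psi(\cdot)b\in L^2([0,\infty),E)\}.
\]
Let $u\in H^1(\R,E)$ and $y\in E$, and write $u=\Psi v$. By \eqref{symplectic} and \eqref{C},
\[
\A u=J\Psi v'=(\Psi^T)^{-1}Jv',\qquad C^\ast y=\sqrt2\,\chi_{[0,1]}\,(\Psi^T)^{-1}y.
\]
So $\A u=C^\ast y$ if and only if $Jv'=\sqrt2\,\chi_{[0,1]}\,y$. This means that, for some $a,b\in E$,
\[
v(t)=\begin{cases}a,&t\leq0,\\ (1-t)a+tb,&0\leq t\leq1,\\ b,&t\geq1,\end{cases}
\qquad\text{and}\qquad y=\frac{J(b-a)}{\sqrt2}.
\]
For such a $v$, the function $u=\Psi v$ is square integrable exactly if $(a,b)\in L^u\times L^s$. In that case it belongs to $H^1$, because $Ju'=C^\ast y-Su$ and $S$ is bounded. Moreover, $Cu=\sqrt2\int_0^1v\,dt=(a+b)/\sqrt2$. In other words, $Cu+iy=\Theta(a,b)$, and we have shown that
\begin{equation}\label{N}
N:=\Theta(L^u\times L^s)=\{Cu+iy:\,u\in H^1(\R,E),\ y\in E,\ \A u=C^\ast y\}.
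\end{equation}
We note two consequences. Taking $y=0$ gives $\ker\A=\{\Psi(\cdot)a:a\in L^u\cap L^s\}$, and $C(\Psi(\cdot)a)=\sqrt2\,a$. Thus the complexifications of $\A$ and $C$ form a regular pair. Secondly, $J(L^u+L^s)=\{y\in E:C^\ast y\in\im\A\}$. Hence (H2) implies
\begin{equation}\label{pair}
\dim(L^u\cap L^s)<\infty,\qquad\operatorname{codim}(L^u+L^s)<\infty.
\end{equation}

\subsubsection*{Step 2: From $U(\A,C)$ to the Souriau Operator}
Let $U=U(\A,C)$, which is a unitary operator on $E^\C$, and set $\rho z=-U\overline{z}$. Then $\rho$ is an antilinear isometry. For $z=Cu+iy\in N$ as in \eqref{N} we have $\overline{z}=-i(y+iCu)$, so \eqref{action} gives
\[
\rho z=i(y-iCu)=z.
\]
Thus $\rho$ is the identity on $N$ and minus the identity on $iN$. Being an isometry, it forces $N$ and $iN$ to be orthogonal for the real scalar product.

As $\A$ and $C$ are real operators, $G(\A,C)$ is spanned over $\C$ by its real elements. By Lemma \ref{unitary}(i), the vectors $\overline{z}=-i(y+iCu)$ with $z\in N$ therefore span $E^\C$ over $\C$. So does $N$, that is, $N+iN=E^\C$. It follows that $N^\perp=iN$ and $\rho=R_N$. Hence $L^u$ and $L^s$ are Lagrangian, and
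\begin{equation}\label{key}
U(\A,C)z=-R_N\overline{z},\qquad z\in E^\C.
\end{equation}

Finally, we check that $L^s=E^s(0)$. As $S$ is bounded, a solution of \eqref{Ham} that is square integrable on $[0,\infty)$ lies in $H^1([0,\infty),E)$ and so tends to $0$. Hence $L^s\subset E^s(0)$. If $b\in E^s(0)$ and $b'\in L^s$, then \eqref{symplectic} gives
\[
\langle Jb',b\rangle=\lim_{t\rightarrow+\infty}\langle J\Psi(t)b',\Psi(t)b\rangle=0,
\]
and so $b\in(JL^s)^\perp=L^s$. In the same way, $L^u=E^u(0)$.

\subsubsection*{Step 3: The Spectral Flow Formula}
By Step 2 and \eqref{pair}, each $(E^u_\lambda(0),E^s_\lambda(0))$ is in $\FL$, and $N_\lambda=\Theta(E^u_\lambda(0)\times E^s_\lambda(0))$. By \eqref{key} and Lemma \ref{unitary}(iii), the reflections $R_{N_\lambda}$ are norm-continuous in $\lambda$. So the same is true of the orthogonal projections onto $E^u_\lambda(0)$ and $E^s_\lambda(0)$, and we have a path in $\FL$. Theorem B, \eqref{key} and \eqref{Maslov} now yield
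\[
\sfl(\A)=w(U(\A_\cdot,C_\cdot))=w\big(z\mapsto-R_{N_\cdot}\overline{z}\,\big)=\mu_{Mas}(E^u_\cdot(0),E^s_\cdot(0)).
\]
This proves Theorem \ref{general}, and Theorem A follows by Lemma \ref{Fredholm}.\qed

\begin{rem}
Let $(\Lambda_0,\Lambda_1)$ be a path in $\FL$, and let $\mathcal{Q}_\lambda=J\frac{d}{dt}$ act in $L^2([0,1],E)$ with the boundary conditions $u(0)\in\Lambda_0(\lambda)$ and $u(1)\in\Lambda_1(\lambda)$. It is shown in \cite[\S3]{W18} that $\mathcal{Q}$ is a gap-continuous path of selfadjoint Fredholm operators. With $\Psi=I_E$, and with $\Lambda_0,\Lambda_1$ in place of $L^u,L^s$, the derivation of \eqref{N} and \eqref{key} applies to $\mathcal{Q}$. It gives $\sfl(\mathcal{Q})=\mu_{Mas}(\Lambda_0,\Lambda_1)$, which is the Hilbert space version of the formula of Cappell, Lee and Miller, without the transversality at $\lambda=0,1$ that is assumed in \cite{W18}.
\end{rem}

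\end{document}
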